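\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newenvironment{proof}{\par\medskip\noindent{\it Proof.}~}{\hfill $\square$\par\medskip}

\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\sm{\smallsetminus}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Bot}{bot}
\DeclareMathOperator{\rk}{rank}

\title{A direct proof of the intersection theorems for Magnus subgroups
of one-relator surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Howie and Saeed described the intersections of Magnus subgroups, and
of their conjugates, in a one-relator surface group by reduction to
theorems of Bagherzadeh, Brodski\u\i\ and Collins. We derive their
three intersection theorems from one count of first Betti numbers in
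a covering surface. No result of one-relator group theory is used.
\end{abstract}

\section{Introduction}

Let $G=\<X:R\>$ be a one-relator group with $R$ cyclically reduced.
By Magnus's Freiheitssatz \cite{Mg}, a set $Y\subset X$ that leaves
out some letter of $R$ is a basis of a free subgroup $M_Y$, known as a
{\em Magnus subgroup}. Bagherzadeh \cite{Ba} proved the first of the
following statements, and Collins \cite{C1,C2} the other two.
(Throughout, the trivial group counts as cyclic.)

\begin{Theorem}\label{classical}
Let $M_Y,M_Z$ be Magnus subgroups of a one-relator group $G$, and let
$g\in G$.
\begin{enumerate}
\item If $g\notin M_Y$, then $M_Y\cap gM_Yg^{-1}$ is cyclic.
\item $M_Y\cap M_Z=M_{Y\cap Z}*C$ for some cyclic group $C$.
\item If $g\notin M_YM_Z$, then $M_Y\cap gM_Zg^{-1}$ is cyclic.
\end{enumerate}
\end{Theorem}

Hempel \cite{Hem} began the study of {\em one-relator surface groups}
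$G=\Sigma/\<\<R\>\>$, where $\Sigma$ is the fundamental group of an
orientable surface. Howie and Saeed \cite{HS} carried Theorem
\ref{classical} over to these groups. We give a new proof of their
three results, which we number as they do. The definitions are in
\S\ref{prelim}, and a subscript on $\cap$ names the group in which the
intersection is taken.

\medskip\noindent{\bf Theorem \ref{cyc}}
{\it If $M$ is a Magnus subgroup of a one-relator surface group $G$
and $g\in G\sm M$, then $M\cap_G gMg^{-1}$ is cyclic.}

\medskip\noindent{\bf Theorem \ref{int}}
{\it If $M_1,M_2$ are compatible Magnus subgroups of a one-relator
surface group $G$, then $M_1\cap_GM_2=(M_1\cap_\Sigma M_2)*C$ for some
cyclic group $C$.}

\medskip\noindent{\bf Theorem \ref{con}}
{\it If $M_1,M_2$ are compatible Magnus subgroups of a one-relator
surface group $G$ and $g\in G\sm M_1M_2$, then $M_1\cap_G gM_2g^{-1}$
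is cyclic.}

\medskip
The paper \cite{HS} also sketches an algorithm for finding $C$, based
on \cite{H05}. We do not treat that supplement.

The proofs in \cite{HS} split $G$ as an HNN extension of a one-relator
group and then quote Theorem \ref{classical} and a theorem of
Brodski\u\i\ \cite{Br}. Most of the difficulty therefore lies in
\cite{C1,C2}, which together run to nearly eighty pages. Howie
\cite{H05} and Howie and Short \cite{HSh} have reproved Collins's
theorems for one-relator products. The argument of \cite{HSh} is an
induction on pictures and covers that relies on the Freiheitssatz,
local indicability, and theorems of Weinbaum and Brodski\u\i.

The proof below uses none of these results. We order the conjugates of
$R$, and use the order to cut a covering surface along one line for
each relator needed. If the surface falls apart, then no piece is a
disc. This bounds the rank of the intersection, and all three theorems
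follow from the bound. Beyond elementary facts about surfaces and free
groups, we need only that $\Sigma$ is bi-orderable. The surface may be
closed, bounded or of infinite type, and $R$ may be a proper power.

Several ideas are borrowed. Highest and lowest edges of a relator were
used by Duncan and Howie \cite{DH}, and later in \cite{HW,LW,HSh}.
Lemma \ref{cut} is a version for surfaces of the stacking argument of
Louder and Wilton \cite{LW}, including their way of finding a free
face. Bounding a rank by deleting edges selected by an order recalls
the proofs of the Hanna Neumann conjecture by Mineyev \cite{Mi} and
Dicks \cite{Di}. Invariant orders on the cosets of a maximal cyclic
subgroup of a surface group appear in \cite{ADS}. The homomorphisms
$\phi_i$ below are chosen as in \cite{Hem,HS}, and spinning an arc
around a closed geodesic is Thurston's device.

In \S\ref{prelim} we construct the lines and prove the rank bound.
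Theorems \ref{cyc}, \ref{int} and \ref{con} are deduced in
\S\ref{cyclo}, \S\ref{inter} and \S\ref{conj} respectively.

\section{Preliminaries}\label{prelim}

Let $S$ be a connected orientable surface. Its boundary, if any, plays
no part and we delete it. Put $\Sigma=\pi_1(S)$, $N=\<\<R\>\>$ and
$G=\Sigma/N$. Suppose that an essential simple closed curve separates
$S$, and that $R$ is conjugate into the fundamental group of neither
side. The fundamental group of either side, which is free, is then a
{\em Magnus subgroup}. Two Magnus subgroups $M_i=\pi_1(S_i)$ are
{\em compatible} if the curves $\alpha_i=\partial S_i$ can be made
disjoint. We take $\alpha_1=\alpha_2$ if they are isotopic, and we put
the base point in $S_1\cap S_2$ whenever this is nonempty.

Homology has rational coefficients. We use two standard facts.
\begin{enumerate}
\item[(F1)] $\Sigma$ has a bi-order, that is, a total order invariant
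under left and right multiplication (see \cite{RW}).
\item[(F2)] If $A$ is a subcomplex of a triangulated surface $X$, and
no component of $X\sm A$ has compact closure, then $X$ deformation
retracts onto the union of $A$ and a graph.
\end{enumerate}
(For (F2), take a maximal family of disjoint rays in the dual graph of
$X\sm A$, attach the remaining finite pieces as trees, and push in
from infinity along this forest.)

Neither side of $\alpha_i$ is a disc or a punctured disc, so we may
give $S$ a complete hyperbolic metric and take the $\alpha_i$ to be
geodesics. Then $R$ is represented by a closed geodesic $\gamma$ that
crosses both $\alpha_i$. By an {\em axis} we mean a lift of $\gamma$ to
the universal cover $\tilde S$. The axis of $R$ itself is $a_0$. Its
stabiliser is the centraliser of $R$ and is cyclic, so the axes
$\sigma a_0$ correspond bijectively to the conjugates
$\sigma R\sigma^{-1}$.

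The case in which one $S_i$ properly contains the other will follow at
once from the case $S_1=S_2$. In this section we assume that one of
the remaining cases holds.
\begin{enumerate}
\item[(A)] $S_1=S_2$ or $S_1\cap S_2=\emptyset$. Let $E_1=E_2$ be the
closure of $S\sm(S_1\cup S_2)$.
\item[(B)] $S_1\cup S_2=S$. Let $E_i$ be the closure of $S\sm S_i$.
\end{enumerate}
Thus $E_i$ is the piece of $S$, cut along $\alpha_1\cup\alpha_2$, that
lies across $\alpha_i$ from $S_i$. In case (A) we make the following
constructions for $i=1$ and use the same objects for $i=2$.

If $E_i$ is noncompact, put $\phi_i=0$. If $E_i$ is compact, then it
contains a one-holed torus, since it has one or two boundary circles
and is neither a disc nor an annulus. In this torus choose a simple
closed curve $\delta_i$ and a simple closed geodesic $\beta_i$ with
algebraic intersection numbers $\<\delta_i,\gamma\>=0$ and
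$\<\delta_i,\beta_i\>=1$, and put
$\phi_i=\<\delta_i,-\>:\Sigma\to\Z$. Either way $\phi_i$ vanishes on
$N$ and $M_i$. It is induced by a map $S\to\R/\Z$ that is constant
outside $E_i$, and this lifts to a function $\eta_i:\tilde S\to\R$
with $\eta_i(\sigma x)=\eta_i(x)+\phi_i(\sigma)$. Put
$$\phi=\phi_1+\phi_2,\qquad \eta=\eta_1+\eta_2,\qquad K=\ker\phi.$$
When $E_i$ is compact we have $\phi(\beta_i)>0$. So in all cases
{\em every component of the preimage of $E_i$ in $\tilde S/K$ is
noncompact}.

In a free group, one would now cut along edges labelled by a letter
that occurs in $R$ but not in $M_i$. The next lemma supplies a
substitute for these edges.

\begin{Lemma}\label{walls}
There are a $\Sigma$-invariant total order on the axes, and geodesics
$L_1,L_2,L^+$ in $\tilde S$ with $L_i$ lying over the interior of
$E_i$, that have the following properties. Call the translates of
$L_1$ and $L_2$ {\em falling walls}, and those of $L^+$
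{\em rising walls}.
\begin{enumerate}
\item[(a)] No two falling walls cross, and no two rising walls cross.
Each wall maps to $\tilde S/K$ by a proper embedding.
\item[(b)] There is a greatest axis $\Top(W)$ crossing each falling
wall $W$, and a least axis $\Bot(V)$ crossing each rising wall $V$.
Moreover $\Top(L_1)=\Top(L_2)=\Bot(L^+)=a_0$.
\item[(c)] If a rising wall $V$ crosses a falling wall $W$, then
$\Bot(V)\le\Top(W)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Using (F1), order the axes $\sigma a_0$ lexicographically by the pairs
$(\phi(\sigma),\sigma R\sigma^{-1})$. This order is well defined and
$\Sigma$-invariant.

Fix $i$, and choose embedded rays $r^+,r^-$ in $E_i$, starting on
$\alpha_i$, as follows. If $E_i$ is noncompact, let $r^+=r^-$ be a
geodesic ray that minimises distance from $\alpha_i$. It leaves every
compact set. If $E_i$ is compact, then $\beta_i$ does not separate it,
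so there are disjoint arcs from $\alpha_i$ to the two sides of
$\beta_i$. Spin them into disjoint rays that spiral onto $\beta_i$ in
opposite directions, so that $\eta\to\pm\infty$ along lifts of $r^\pm$.

Let $\tilde\alpha$ be a lift of $\alpha_i$, with stabiliser $\<t\>$.
Then $t$ acts as a translation on the open arc at infinity $\Omega$ on
the $E_i$ side of $\tilde\alpha$. Let $\xi^\pm\in\Omega$ be the
endpoint of a lift of $r^\pm$ starting on $\tilde\alpha$, and let
$W^\pm$ be the geodesic from $\xi^\pm$ to $t\xi^\pm$. By convexity it
lies over the interior of $E_i$. We shall take $L_i$ to be a translate
of $W^-$, and $L^+$ to be a translate of the $W^+$ obtained for $i=1$.

(a) The geodesic $W^\pm$ has the same endpoints as a path made of two
lifts of $r^\pm$ and a segment of $\tilde\alpha$. Translates of these
paths attached to different lifts of $\alpha_i$ are disjoint, so the
corresponding walls do not cross. The walls $t^kW^-$ span consecutive
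intervals of $\Omega$ and so do not cross one another, and likewise
for the $t^kW^+$. In case (B), walls over $E_1$ miss those over $E_2$.

Along each end of $W^\pm$, either the projection to $S$ leaves every
compact set or $\eta\to\pm\infty$. Hence $W^\pm$ maps properly to
$\tilde S/K$. Its stabiliser in $K$ is therefore trivial, and the map
is injective.

(b) Let $c$ be an axis crossing $\tilde\alpha$. Its endpoint in
$\Omega$ is not a translate of $\xi^\pm$, because $\gamma$ is compact
and is not $\beta_i$. After translating $\xi^+$ and $\xi^-$ by powers
of $t$, we may therefore assume that $c$ crosses both $W^+$ and $W^-$.
Since $\eta$ is bounded on $a_0$, it is bounded below on the union of
the axes $\ge c$. This union lies over the compact set $\gamma$, so it
meets $W^-$ within a bounded segment. Thus only finitely many axes
$\ge c$ cross $W^-$, and one of them is greatest. Symmetrically, there
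is a least axis crossing $W^+$.

(c) We may assume that $V=W^+$ and that $W$ is some $t^kW^-$. The
intervals of $\Omega$ spanned by $W^+$ and $W^-$ are overlapping
fundamental domains for $t$. So $W^+$ can cross only $W^-$ and $sW^-$,
for one choice of $s\in\{t,t^{-1}\}$. Now $sc\ne c$ and $\phi(s)=0$.
Reversing the bi-order at the outset if necessary, we have $c<sc$.
Then $\Bot(W^+)\le c\le\Top(W^-)$ and
$\Bot(W^+)\le c<sc\le\Top(sW^-)$.

Finally, $\Sigma$ is transitive on axes, so we can choose the
translates $L_1,L_2,L^+$ as required in (b).
\end{proof}

\begin{Lemma}\label{cut}
Let $P\le K$ and $Y=\tilde S/P$. Let $\ell_1,\dots,\ell_n\subset Y$ be
the images of falling walls whose tops lie in distinct $P$-orbits and
have nontrivial stabilisers in $P$. Then the first homology groups of
any $k\ge1$ components of $Y\sm\bigcup\ell_j$ inject into $H_1(Y)$,
and span a subspace of codimension at least $n-k+1$.
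\end{Lemma}

\begin{proof}
If the components are $Y_1,\dots,Y_m$, then the Mayer--Vietoris
sequence gives
$$H_1(Y)\cong H_1(Y_1)\oplus\dots\oplus H_1(Y_m)\oplus\Q^{\,n-m+1}.$$
An open surface with $H_1=0$ is a disc, so it is enough to show that
$m=1$ if some component is a disc.

The tops project to closed geodesics $\gamma_1,\dots,\gamma_n$ in $Y$.
We prove a little more, by induction on $n$:
{\em let $U$ be a component of the complement in $Y$ of the images of
finitely many rising walls, and suppose that $U$ contains every
$\gamma_j$ and $\ell_j$. If a component $\Delta$ of
$U\sm\bigcup\ell_j$ is a disc, then it is the only component.}
This is clear for $n=0$, so let $n\ge1$.

Lift $\Delta$ homeomorphically to a convex region $D\subset\tilde S$
bounded by walls. Call a side of $D$ {\em inner} if it lies over some
$\ell_j$. The other sides are rising walls. Each of the two sides of
$\ell_j$ accounts for at most one side of $D$, and there is an inner
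side because $U$ is connected. So we can choose an inner side $W$ for
which $a=\Top(W)$ is greatest. Say that $W$ lies over $\ell_n$.

A lift of $\gamma_j$ crosses lifts of $\ell_j$ periodically. If it
meets $D$, it must therefore enter and leave through two inner sides.
Hence
\begin{equation}\label{max}
\mbox{every lift $b$ of any $\gamma_j$ that meets $D$ satisfies
$b\le a$.}
\end{equation}
In particular $a$ crosses a second inner side, whose top must again be
$a$. This side lies over $\ell_n$, so it is $\rho W$ for some
$\rho\in P$ with $\rho a=a$. Thus $\Delta$ lies on both sides of
$\ell_n$, and $\Delta\cup\ell_n$ is an annulus, with universal cover
$A=\bigcup_{q\in\Z}\rho^q(D\cup W)$. Each side of $A$ is a rising wall
or a falling wall with top less than $a$.

Take a rising wall $V$ with $\Bot(V)=a$. It crosses $a$, and by Lemma
\ref{walls}(a),(c) it crosses no side of $A$. So $V\subset A$, and its
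image $\lambda$ cuts the annulus into a disc. A lift $b$ of $\gamma_j$
that crosses $V$ satisfies $b\ge a$. It also meets some $\rho^qD$, so
$b\le a$ by (\ref{max}). Hence $b=a$ and $j=n$.

It follows that $U'=U\sm\lambda$ is connected and contains $\gamma_j$
and $\ell_j$ for all $j<n$. The components of
$U'\sm\bigcup_{j<n}\ell_j$ are those of $U\sm\bigcup_{j\le n}\ell_j$,
except that $\Delta$ is replaced by the disc
$(\Delta\cup\ell_n)\sm\lambda$. By induction there is only one.
\end{proof}

As a first consequence we recover the Freiheitssatz for Magnus
subgroups, which is due to Howie \cite{H04}.

\begin{Proposition}\label{fhs}
The maps $M_i\to G$ are injective.
\end{Proposition}

\begin{proof}
An element $w\in M_i\cap N$ lies in a subgroup $P$ generated by
conjugates $\sigma R\sigma^{-1}$, finite in number. Let
$\sigma_1a_0,\dots,\sigma_na_0$ represent the $P$-orbits of their axes.
Generators with axes in the same orbit are conjugate in $P$, so
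$Y=\tilde S/P$ has $\dim H_1(Y)\le n$. Cut $Y$ along the images of the
walls $\sigma_jL_i$. By Lemma \ref{cut} with $k=1$, every component
has $H_1=0$ and so is a disc. A loop in $S_i$ representing $w$ lifts
to a loop in one of these components, so $w=1$.
\end{proof}

We now fix notation for the rest of the paper. The group $G$ acts on
$\bar S=\tilde S/N$. Write $\bar L_i$ for the image of $L_i$ in
$\bar S$, and call its translates {\em lines}. Let $T_i$ be a component
of the preimage of $S_i$ in $\bar S$. It is simply connected by
Proposition \ref{fhs}, and its stabiliser is a conjugate of $M_i$. A
line that meets $T_i$ lies in the interior of $T_i$. Put
$$I=\mathrm{Stab}(T_1)\cap_G\mathrm{Stab}(T_2).$$
This is a free group on which $\phi_1$ and $\phi_2$ vanish.

\begin{Proposition}\label{bound}
Let $J\le I$, $X=\bar S/J$ and $X_i=T_i/J\subset X$, and suppose that
$X_1\cap X_2$ is empty or connected. Let $\mathcal L$ be a
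$J$-invariant set of lines such that
\begin{enumerate}
\item[(i)] for every $g\in G$, at least one of $g\bar L_1$ and
$g\bar L_2$ belongs to $\mathcal L$;
\item[(ii)] no member of $\mathcal L$ meets $T_1$, and those that meet
$T_2$ form at most $d$ orbits under $J$.
\end{enumerate}
Then $\dim H_1(X_1,X_1\cap X_2)\le d+1$. If some path from $T_1$ to
$T_2$ misses every member of $\mathcal L$, then the bound improves to
$d$.
\end{Proposition}

Since $\pi_1(X_1)\cong J$, the dimension in question is $\rk J$ when
$T_1\cap T_2=\emptyset$.

\begin{proof}
Let $p$ be the image in $X$ of a path from $T_1$ to $T_2$, chosen to
miss $\mathcal L$ if possible. Put $k=1$ if this is possible and $k=2$
otherwise. Base $X$ at the end of $p$. Since $\pi_1(X_2)$ maps onto
$J$, we have $\pi_1(X)=N\cdot\pi_1(X_2)\le K$.

Take finitely many loops $u$ in $X_1$ based at the start of $p$. The
elements $p^{-1}up$ lie in a subgroup $P$ generated by $\pi_1(X_2)$
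and finitely many conjugates of $R$. Then $X_2$ lifts homeomorphically
to $Y=\tilde S/P$, the path $p$ lifts to a path ending in this copy of
$X_2$, and the loops $u$ lift to loops at the start of that path. Let
$\sigma_1a_0,\dots,\sigma_na_0$ represent the $P$-orbits of the axes of
the chosen conjugates. As in the previous proof, the image of
$H_1(X_2)$ has codimension at most $n$ in $H_1(Y)$.

For each $j$, use (i) to choose one of $\sigma_jL_1,\sigma_jL_2$ that
lies over a member of $\mathcal L$, and let $\ell_j$ be its image in
$Y$. By (ii), the $\ell_j$ miss the loops $u$. Any $\ell_j$ that meets
$X_2$ lies in $X_2$, which embeds in $X$, so there are at most $d$ of
these. Cut $Y$ along the others, which number at least $n-d$. Then
$X_2$ and the loops $u$ lie in at most $k$ components. By Lemma
\ref{cut}, $H_1(X_2)$ and the classes $[u]$ span a subspace of
codimension at least $n-d-k+1$ in $H_1(Y)$. Hence the $[u]$ span at
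most $d+k-1$ dimensions modulo $H_1(X_2)$, in $H_1(Y)$ and therefore
in $H_1(X)$. As the loops were arbitrary, the composite
$$H_1(X_1)\to H_1(X_1,X_1\cap X_2)\cong H_1(X_1\cup X_2,X_2)
\to H_1(X,X_2)$$
has rank at most $d+k-1$.

The first map is onto because $X_1\cap X_2$ is empty or connected.
Each component of $X\sm(X_1\cup X_2)$ adjoins some $X_i$, so its
closure contains a component of the preimage of $E_i$ and is
noncompact. By (F2), $H_2(X,X_1\cup X_2)=0$, so the last map is
injective. The result follows.
\end{proof}

\section{Cyclonormality of Magnus subgroups}\label{cyclo}

\begin{Theorem}\label{cyc}
If $M$ is a Magnus subgroup of a one-relator surface group $G$ and
$g\in G\sm M$, then $M\cap_G gMg^{-1}$ is cyclic.
\end{Theorem}

\begin{proof}
We are in case (A), with $S_1=S_2$. Take $T_1$ with stabiliser $M$,
and $T_2=gT_1$. These are disjoint, and no line meets either of them.
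Proposition \ref{bound}, with $J=I$, $\mathcal L$ the set of all
lines and $d=0$, gives $\rk I\le1$.
\end{proof}

\noindent{\bf Remark}
The same proof applies in the other half of case (A), where $T_1$ and
$T_2$ are always disjoint. Thus if $S_1\cap S_2=\emptyset$, then
$M_1\cap_G gM_2g^{-1}$ is cyclic for every $g\in G$.

\section{Intersections of compatible Magnus subgroups}\label{inter}

In case (B) some lines do meet $T_1\cup T_2$, although $g\bar L_i$
never meets $T_i$. Call $g\in G$ {\em special} if
$$g\bar L_1\subset T_2\quad\mbox{and}\quad g\bar L_2\subset T_1.$$
If $g$ is not special, then one of $g\bar L_1,g\bar L_2$ misses
$T_1\cup T_2$. If $g$ and $g'$ are both special, then $g'g^{-1}T_i$
meets $T_i$, and so equals it, for $i=1,2$. Hence {\em the special
elements, if there are any, form a single coset $Ig$}. This is the
source of the factor $C$.

\begin{Theorem}\label{int}
If $M_1,M_2$ are compatible Magnus subgroups of a one-relator surface
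group $G$, then $M_1\cap_GM_2=(M_1\cap_\Sigma M_2)*C$ for some cyclic
group $C$.
\end{Theorem}

\begin{proof}
If one $S_i$ contains the other, take $C=1$. If
$S_1\cap S_2=\emptyset$, then $M_1\cap_\Sigma M_2=1$, since a common
element preserves the two boundary geodesics along which the lifts of
$S_1$ and $S_2$ face each other. The Remark in \S\ref{cyclo} then
gives the result.

In case (B), put $S_0=S_1\cap S_2$. This is a connected subsurface or
a circle, and $\Sigma=M_1*_{M_0}M_2$ with
$M_0=\pi_1(S_0)=M_1\cap_\Sigma M_2$. Let $T_1,T_2$ be the components
through the base point $x$ of $\bar S$, and take $J=I=M_1\cap_GM_2$.
The points of $T_1\cap T_2$ over the base point of $S$ form the set
$M_1x\cap M_2x=Ix$. So $X_0=X_1\cap X_2$ is a one-sheeted cover of
$S_0$.

Let $\mathcal L$ consist of the lines that miss $T_1\cup T_2$,
together with the lines $g\bar L_1$ for $g$ special. Proposition
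\ref{bound}, with $d=1$ and the constant path at $x$, gives
$\dim H_1(X_1,X_0)\le1$.

The closure of each component of $X_1\sm X_0$ contains a component of
the preimage of $E_2$, and so is noncompact. By (F2), $X_1$
deformation retracts onto the union of $X_0$ and a graph. Therefore
$I=\pi_1(X_1)=M_0*C$, where $C$ is free of rank
$\dim H_1(X_1,X_0)\le1$.
\end{proof}

\section{Intersections of conjugates of compatible Magnus subgroups}
\label{conj}

When $T_1$ and $T_2$ are disjoint, the set $\mathcal L$ just used gives
only $\rk I\le2$. To gain the last unit we pass to a subgroup of
finite index, for which $\mathcal L$ can be made to avoid a path.

\begin{Theorem}\label{con}
If $M_1,M_2$ are compatible Magnus subgroups of a one-relator surface
group $G$ and $g\in G\sm M_1M_2$, then $M_1\cap_G gM_2g^{-1}$ is
cyclic.
\end{Theorem}

\begin{proof}
If one $S_i$ contains the other, apply Theorem \ref{cyc} to the larger
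subgroup. If they are disjoint, use the Remark in \S\ref{cyclo}. In
case (B), let $T_1$ contain the base point $x$ and let $T_2$ contain
$gx$, so that $I=M_1\cap_G gM_2g^{-1}$. Then $T_1\cap T_2=\emptyset$,
since any component of it would cover $S_1\cap S_2$ and so contain a
point of $M_1x\cap gM_2x=\emptyset$.

If there is no special element, then Proposition \ref{bound}, applied
with $J=I$ and $d=0$ to the lines that miss $T_1\cup T_2$, gives
$\rk I\le1$. So assume that there is one.

Form a graph whose vertices are the components of the preimages of
$S_1$ and of $S_2$ in $\bar S$, two being adjacent when they meet.
This graph is connected, and $G$ acts on it. Each line $f\bar L_1$,
for $f\in G$, lies in a vertex over $S_2$ and meets no other vertex.
Likewise $f\bar L_2$ lies in a vertex over $S_1$ and meets no other.
The distance between these two vertices is independent of $f$. Taking
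$f$ special, we see that it equals the distance from $T_1$ to $T_2$.

Choose a geodesic from $T_1$ to $T_2$ in the graph. In the union of
its vertices choose a path $p$ from $\partial T_1$ to $\partial T_2$
that otherwise misses $T_1\cup T_2$, and put $Z=T_1\cup p\cup T_2$. No
two vertices of a geodesic are as far apart as its ends, except the
ends themselves. Hence
\begin{equation}\label{far}
\mbox{if $f\bar L_1$ and $f\bar L_2$ both meet $Z$, then $f$ is
special.}
\end{equation}

Let $B$ be the set of $h\in I$ such that, for some $f\in G$, the line
$f\bar L_1$ meets $p$ and the line $f\bar L_2$ meets $hp$. We claim
that $B$ is finite. The functions $\eta_i$ descend to $I$-invariant
functions on $\bar S$, with $\eta_2$ constant on $\bar L_1$ and
$\eta_1$ constant on $\bar L_2$. So the two conditions bound
$\phi_2(f)$ and $\phi_1(f)$ respectively. They therefore confine the
images of $f^{-1}p$ and $f^{-1}hp$ to a fixed compact subset of
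$\tilde S/K$. By Lemma \ref{walls}(a), these paths meet $\bar L_1$ and
$\bar L_2$, respectively, within fixed compact segments. This leaves
finitely many possibilities for $f^{-1}$ and for $f^{-1}h$, which
proves the claim.

The free group $I$ is residually finite, so it has a subgroup $J$ of
finite index $d$ with $J\cap B\subset\{1\}$. Suppose that $f\bar L_1$
meets $jZ$ and $f\bar L_2$ meets $j'Z$, where $j,j'\in J$. If either
line meets the $J$-invariant set $T_1\cup T_2$, we may take $j=j'$.
Otherwise $j^{-1}j'\in J\cap B$, and again $j=j'$. By (\ref{far}),
$j^{-1}f$ is special, and hence so is $f$.

Now let $\mathcal L$ consist of the lines that miss $JZ$, together
with the lines $f\bar L_1$ for $f$ special. We have just verified
condition (i) of Proposition \ref{bound}. Condition (ii) holds because
the special elements form $d$ cosets of $J$. No member of $\mathcal L$
meets $p$, since those of the second kind lie in the interior of
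$T_2$. Hence $\rk J\le d$. If $I$ were not cyclic, Schreier's formula
would give $\rk J\ge d+1$. So $I$ is cyclic.
\end{proof}

\end{document}
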